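# A short proof of Novacoski's characterization of the defect in rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novacoski described the defect of a simple extension of rank one valued fields in terms of its plateaus of key polynomials, and attached a canonical set of $p$-power exponents to each bounded plateau. We prove this theorem directly from the definitions, using only Gauss valuations and three textbook properties of the henselization. We also show by an example that the uniqueness of the exponent sets must be understood as minimality.

## 1. Introduction

### Definitions

Let $L=K(\eta)$ be a finite extension of fields with a valuation $v$ of rank one. Let $g$ be the minimal polynomial of $\eta$ over $K$, and let $p$ be the characteristic exponent of the residue field $Kv$. Extend $v$, with real values, to an algebraic closure $\overline K\supseteq L$, and let $K^h\subseteq\overline K$ be the henselization of $K$. The *defect* is
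$$d(L/K,v)=\frac{[K^h(\eta):K^h]}{(vL:vK)\,[Lv:Kv]}.$$

For $f\in\overline K[x]$ put
$$\nu(f)=v(f(\eta)),\qquad \epsilon(f)=\max\{v(\eta-\alpha): f(\alpha)=0\},$$
with $\epsilon=-\infty$ on all constants. A monic nonconstant $Q\in K[x]$ is a *key polynomial* if $\epsilon(f)<\epsilon(Q)$ for all $f\in K[x]$ of smaller degree.

Let $\Psi_n$ be the set of key polynomials of degree $n$, and call $n$ a *key degree* if $\Psi_n\ne\emptyset$. The smallest key degree is $1$ and the largest is $\deg g$. The only key polynomial with $\epsilon=\infty$ is $g$.

For a key degree $n<\deg g$, let $n'$ be the next key degree. The set $\Psi_n$ is *bounded* if $\nu(\Psi_n)$ is bounded above. It is a *plateau* if $\nu(\Psi_n)$ has no maximum, and then the elements of $\Psi_{n'}$ are its *limit key polynomials*. "For all large $Q$" means: for some $Q_1\in\Psi_n$ and all $Q\in\Psi_n$ with $\nu(Q)\ge\nu(Q_1)$.

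For $Q\in\Psi_n$, each $f\in K[x]$ has a unique *$Q$-expansion* $f=\sum_j a_{Qj}(f)Q^j$ with $\deg a_{Qj}(f)<n$. Put
$$\nu_Q(f)=\min_j\nu\big(a_{Qj}(f)Q^j\big).$$
For $f\neq 0$, let $\deg_Q f$ be the largest index attaining this minimum. This is the degree of the initial form of $f$ used in [N]. The *defect* $d(\Psi_n)$ of a plateau is the value of $\deg_QF$ for $F\in\Psi_{n'}$ and all large $Q$. Proposition 5 shows that it is well defined.

### The theorem

**Theorem** (Novacoski [N, Theorem 1.1]). *Let $d(L/K,v)=p^d$, and let $\Psi_{n_1},\dots,\Psi_{n_r}$, with $n_1<\dots<n_r$, be all the plateaus.*

**(A)** *There are unique integers $d_i\ge0$ with $d(\Psi_{n_i})=p^{d_i}$, and $d=d_1+\dots+d_r$. For $i<r$ the plateau $\Psi_{n_i}$ is bounded. If $\Psi_{n_i}$ is bounded, then $d_i\ge1$.*

**(B)** *If $\Psi_{n_i}$ is bounded, there is a set $I_i\subseteq\{0,\dots,d_i-1\}$ such that, for every limit key polynomial $F$ for $\Psi_{n_i}$ and all large $Q\in\Psi_{n_i}$:*

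- **(iv)** *$a_{Qp^k}(F)\ne0$ for all $k\in I_i$;*
- **(v)** *$a_{Q0}(F)+\sum_{k\in I_i}a_{Qp^k}(F)Q^{p^k}+Q^{p^{d_i}}$ is a limit key polynomial for $\Psi_{n_i}$.*

*A subset of $\{0,\dots,d_i-1\}$ satisfies (v) if and only if it contains $I_i$. This determines $I_i$ uniquely.*

If $p=1$, exponents of $p$ are taken to be $0$. Part (A) contains items (i)–(iii) of [N].

The sets $I_i$ are the ones constructed in [N, §3], where they are called "uniquely determined". We have spelled out the meaning of this phrase because it cannot mean that no other set satisfies (iv) and (v). Section 6 gives a counterexample to that reading.

### Previous proofs

Part (A) is the rank one case of the *defect formula*. Vaquié [V] proved the formula for henselian $K$; see also San Saturnino [S]. Nart and Novacoski [NN1] proved it in general. They reduce to Vaquié's theorem by comparing the graded algebras of valuations on $K[x]$ and $K^h[x]$, using Newton polygons and a generalization of Hensel's lemma.

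The $p$-power shape of limit key polynomials is due to Kaplansky [K] for $n=1$. For general $n$ it was proved in [HMOS] and [MN], and most simply by Novacoski and Spivakovsky [NS].

The proof in [N] quotes the main theorems of [NN1] and [NS], along with results on Mac Lane–Vaquié augmentations and on the expansions of limit key polynomials. It then constructs the sets $I_i$. In [NN2], that construction is extended to vertically bounded plateaus in arbitrary rank, again using [NN1]. The route through [NN1], [NS] and [N] is the simplest earlier proof of the whole theorem that I know.

### What is new

The contribution is a self-contained proof that replaces this entire chain, together with the example in Section 6. There are three simplifications.

1. The defect of a plateau is found by comparing the slopes of two functions of one real variable. The same computation handles bounded and unbounded plateaus.
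2. The defect formula is a dimension count on the subspaces $\{f(\eta):\deg f<n\}$ of $L$. No augmentations, structure theory of graded algebras, or appeal to Vaquié's theorem are needed.
3. One Taylor estimate gives both the stabilization of the exponent set and the fact that it consists of powers of $p$.

No result about key polynomials is quoted. We use the following standard facts (see [EP]).

- $K^h/K$ is separable.
- Every $K^h$-automorphism of $\overline K$ preserves $v$.
- $K$ is dense in $K^h$, since in rank one the completion is henselian.

Several ideas are borrowed. Lemma 1 is a form of the description of valuations by minimal pairs [APZ]; see [NNP] for key polynomials in terms of discs. Lemma 2 is a truncated form of the classical symmetry of the resultant. Lemma 3 is essentially known from [NN1]. Computing ramification and residue degrees one key degree at a time goes back to Mac Lane and to [V]. The use in Section 5 of Taylor expansion in a fixed large key polynomial, and of binomial coefficients, comes from [K] and [NS].

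## 2. Three lemmas on discs

For $\rho\in\mathbb R$, let $w_\rho$ be the Gauss valuation on $\overline K[x]$ given by
$$w_\rho\Big(\sum c_i(x-\eta)^i\Big)=\min_i\,(v(c_i)+i\rho).$$
If $v(\eta-\alpha)\ge\rho$, then $\min(\rho,v(\eta-\beta))=\min(\rho,v(\alpha-\beta))$ for all $\beta$. So for $f=c\prod_\beta(x-\beta)$ we have
$$w_\rho(f)=v(c)+\sum_\beta\min(\rho,v(\alpha-\beta))\qquad\text{whenever } v(\eta-\alpha)\ge\rho. \tag{1}$$
Roots are always counted with multiplicity. Formula (1) gives three facts at once.

- **(W1)** $w_\rho(f)\le\nu(f)$, with equality if $\epsilon(f)\le\rho$.
- **(W2)** If $v(\eta-\alpha)\ge\rho$, then $w_\rho(f)\le v(f(\alpha))$, with equality if $\epsilon(f)<\rho$.
- **(W3)** If $\rho\le\sigma\le\epsilon(f)$, then $\sigma-\rho\le w_\sigma(f)-w_\rho(f)\le(\sigma-\rho)\deg f$.

**Lemma 1.** *If $f=\sum a_jQ^j$ and $\epsilon(a_j)<\rho\le\epsilon(Q)$ for all $j$, then*
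$$w_\rho(f)=\min_j\big(\nu(a_j)+j\,w_\rho(Q)\big).$$

*Proof.* Let $\alpha$ be a root of $Q$ with $v(\eta-\alpha)\ge\rho$. By (W2) and (W1),
$$w_\rho(f)\le v(f(\alpha))=v(a_0(\alpha))=w_\rho(a_0)=\nu(a_0).$$
The ultrametric inequality then gives $w_\rho(f)=\min(\nu(a_0),w_\rho(f-a_0))$. Apply induction to $(f-a_0)/Q$. ∎

**Lemma 2.** *If $G,Q\in K^h[x]$ are monic and irreducible, and $\epsilon(G),\epsilon(Q)\ge\rho$, then*
$$\deg Q\cdot w_\rho(G)=\deg G\cdot w_\rho(Q).$$

*Proof.* The roots $\alpha$ of $Q$ are conjugate over $K^h$, so the sum $\sum_{G(\beta)=0}\min(\rho,v(\alpha-\beta))$ is the same for all of them. By (1), it equals $w_\rho(G)$ for one of them. Hence
$$\deg Q\cdot w_\rho(G)=\sum_{Q(\alpha)=0}\ \sum_{G(\beta)=0}\min(\rho,v(\alpha-\beta)).$$
The right side is symmetric in $G$ and $Q$. ∎

**Lemma 3.** *Let $F$ be a key polynomial. If $\epsilon$ is bounded above on the polynomials in $K[x]$ of smaller degree, then $F$ is irreducible over $K^h$.*

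*Proof.* Choose a real $\rho\le\epsilon(F)$ such that $\epsilon(f)<\rho$ for all $f\in K[x]$ of smaller degree. If $\epsilon(F)$ is finite, $\rho=\epsilon(F)$ will do. Let $\alpha$ be a root of $F$ with $v(\eta-\alpha)\ge\rho$, and let $G$ be its minimal polynomial over $K^h$.

By density, there is a monic $f\in K[x]$ with $\deg f=\deg G$ and
$$v(f(\alpha))=v((f-G)(\alpha))\ge\rho\deg f.$$
Some root $\beta$ of $f$ then satisfies $v(\alpha-\beta)\ge\rho$. Thus $\epsilon(f)\ge\rho$, which forces $\deg G\ge\deg F$. ∎

## 3. From one key degree to the next

Fix a key degree $n<\deg g$. Each $Q\in\Psi_n$ has $\epsilon(Q)<\infty$, so it is irreducible over $K^h$ by Lemma 3. By Lemma 1, $\nu_Q=w_{\epsilon(Q)}$ on $K[x]$. In particular, $\nu_Q$ is a valuation.

Let $Q_0,Q\in\Psi_n$ with $\epsilon(Q_0)\le\epsilon(Q)$. Lemma 2 gives $w_{\epsilon(Q_0)}(Q)=\nu(Q_0)$. So (W3), applied to $Q$, gives
$$\epsilon(Q)-\epsilon(Q_0)\le\nu(Q)-\nu(Q_0)\le n\,(\epsilon(Q)-\epsilon(Q_0)).$$
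Thus $\nu$ and $\epsilon$ order $\Psi_n$ in the same way, and one is bounded above on $\Psi_n$ if and only if the other is. Lemma 1 with $\rho=\epsilon(Q_0)$ gives
$$\nu_{Q_0}(f)=\min_j\big(\nu(a_{Qj}(f))+j\,\nu(Q_0)\big)\qquad\text{whenever }\nu(Q_0)\le\nu(Q). \tag{2}$$

**Lemma 4.** *Let $0\ne f\in K[x]$ with $\deg f<n'$. For all large $Q\in\Psi_n$ we have $\epsilon(f)\le\epsilon(Q)$, and hence $\nu_Q(f)=\nu(f)$. If $\Psi_n$ is a plateau, then also $\nu(f-a_{Q0}(f))>\nu(f)$ for all large $Q$.*

*Proof.* Pick $P\in\Psi_n$. Let $Q_0\in K[x]$ be monic of least degree with $\epsilon(Q_0)\ge\max(\epsilon(f),\epsilon(P))$. Then $Q_0$ is a key polynomial, and $n\le\deg Q_0\le\max(\deg f,n)<n'$. So $Q_0\in\Psi_n$, and the first claim holds when $\nu(Q)\ge\nu(Q_0)$.

If $\nu(Q)>\nu(Q_0)$, then (2) gives $\nu(a_{Qj}(f)Q^j)>\nu_{Q_0}(f)=\nu(f)$ for all $j\ge1$. This proves the second claim. ∎

**Proposition 5.** *Let $F\in\Psi_{n'}$.*

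*(a) If $\Psi_n$ is bounded, then $F$ is irreducible over $K^h$ and $D_n:=n'/n$ is an integer. For all $Q\in\Psi_n$ we have $\deg_QF=D_n$ and $\nu_Q(F)=D_n\,\nu(Q)$.*

*(b) If $\Psi_n$ is unbounded, then $F=g$. For all large $Q$ we have $\deg_QF=D_n:=[K^h(\eta):K^h]/n$.*

*Proof.* In case (a), $F$ is irreducible over $K^h$ by Lemmas 4 and 3. Put $G=F$ and $H=1$.

In case (b), $\epsilon(F)=\infty$, so $F=g$. Write $F=GH$, where $G$ is the minimal polynomial of $\eta$ over $K^h$. Since $K^h/K$ is separable, $g$ is squarefree in $K^h[x]$. Hence $\epsilon(H)<\infty$.

In both cases $D_n=\deg G/n$. Take any $Q\in\Psi_n$ with $\epsilon(Q)>\epsilon(H)$. For $\rho\le\epsilon(Q)$ close to $\epsilon(Q)$, put $t=w_\rho(Q)$. Computing $w_\rho(F)$ once by Lemma 1 and once by Lemma 2, we get
$$\min_j\big(\nu(a_{Qj}(F))+jt\big)=\nu(H)+D_n\,t.$$
By (W3), $t$ ranges over a nondegenerate interval with right endpoint $\nu(Q)$. At that endpoint the left side has value $\nu_Q(F)$ and left derivative $\deg_QF$. Comparing with the right side proves the remaining claims. ∎

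## 4. Proof of (A)

For a $K$-subspace $V\subseteq L$ and $\gamma\in vL$, consider the $Kv$-vector space
$$\operatorname{gr}_\gamma V=\{u\in V:v(u)\ge\gamma\}\,/\,\{u\in V:v(u)>\gamma\}.$$
Its dimension depends only on $\gamma$ modulo $vK$. Put
$$\delta(V)=\sum_{\gamma\in vL/vK}\dim_{Kv}\operatorname{gr}_\gamma V.$$
Then $\delta(K)=1$ and $\delta(L)=(vL:vK)[Lv:Kv]$. Also $\delta(uV)=\delta(V)$ for $u\in L^\times$, since multiplication by $u$ only shifts $\gamma$.

Let $V_m=\{f(\eta):f\in K[x],\ \deg f<m\}$, so that $V_1=K$ and $V_{\deg g}=L$. We compare $V_n$ with $V_{n'}$ for each key degree $n<\deg g$.

- Suppose $\Psi_n$ is a plateau. By Lemma 4, each inclusion $\operatorname{gr}_\gamma V_n\subseteq\operatorname{gr}_\gamma V_{n'}$ is an equality. So $\delta(V_{n'})=\delta(V_n)$.
- Otherwise, take $Q\in\Psi_n$ of maximal value. Since $n'=D_nn$, we have $V_{n'}=\bigoplus_{0\le j<D_n}Q(\eta)^jV_n$. By Lemma 4, the value of an element of $V_{n'}$ is the least value of its components. So $\operatorname{gr}_\gamma$ preserves this direct sum, and $\delta(V_{n'})=D_n\,\delta(V_n)$.

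Therefore, with products taken over key degrees $n<\deg g$,
$$(vL:vK)[Lv:Kv]=\prod_{\Psi_n\text{ not a plateau}}D_n. \tag{3}$$

By Proposition 5(b), only the last of these $\Psi_n$ can be unbounded. If the last one is bounded, then $g$ is irreducible over $K^h$. In either case the product of all the $D_n$ telescopes to $[K^h(\eta):K^h]$. Dividing by (3) gives
$$d(L/K,v)=\prod_{i=1}^rD_{n_i}=\prod_{i=1}^r d(\Psi_{n_i}).$$
The factors are positive integers with product $p^d$. So $d(\Psi_{n_i})=p^{d_i}$ with $\sum d_i=d$. If $\Psi_{n_i}$ is bounded, as it is for $i<r$, then $p^{d_i}=n_i'/n_i>1$. ∎

## 5. Proof of (B)

Let $\Psi_n$ be a bounded plateau. Put $D=n'/n$ and $B=\sup\nu(\Psi_n)$. This supremum is not attained.

**Lemma 6.** *A monic $F\in K[x]$ of degree $n'$ is a limit key polynomial for $\Psi_n$ if and only if $\nu(F)\ge DB$.*

*Proof.* If $F\in\Psi_{n'}$, then $\nu(F)\ge\nu_Q(F)=D\nu(Q)$ for all $Q\in\Psi_n$, so $\nu(F)\ge DB$.

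If $F\notin\Psi_{n'}$, then $\epsilon(F)\le\epsilon(f)$ for some $f\in K[x]$ of smaller degree. By Lemma 4, $\epsilon(F)\le\epsilon(Q)$ for some $Q\in\Psi_n$. The top term of the $Q$-expansion of $F$ is $Q^D$, so $\nu(F)=\nu_Q(F)\le D\nu(Q)<DB$. ∎

It remains to find the terms of the $Q$-expansion of a limit key polynomial that have value less than $DB$.

Fix $Q_0\in\Psi_n$, of value $\gamma_0$. Then fix $P\in\Psi_n$ whose value $\gamma$ is so close to $B$ that
$$\kappa:=(\gamma-\gamma_0)-D(B-\gamma)>0.$$
Define divided derivatives with respect to $P$ by
$$\partial_jf=\sum_{k\ge j}\binom kj a_{Pk}(f)P^{k-j}.$$
They satisfy $\partial_{j-i}\partial_i=\binom ji\partial_j$.

**Lemma 7.** *If $f\in K[x]$, $Q\in\Psi_n$ and $\nu(Q)\ge\gamma$, then*
$$\nu\big(a_{Qj}(f)-a_{Q0}(\partial_jf)\big)\ge\nu_P(f)-j\gamma+(\gamma-\gamma_0).$$

*Proof.* By additivity we may assume $f=bP^k$ with $\deg b<n$. Put $h=P-Q$, so that $\deg h<n$ and $\nu(h)\ge\gamma$. Then $f=\sum_l c_lQ^l$, where $c_l=\binom kl bh^{k-l}$ for $l\le k$ and $c_l=0$ otherwise. Expanding each $c_l$ in powers of $Q$ gives
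$$a_{Qj}(f)=\sum_{l\le j}a_{Q,j-l}(c_l).$$
The term $l=j$ equals $a_{Q0}(\partial_jf)$, because $h\equiv P \pmod Q$.

The valuation $\nu_{Q_0}$ agrees with $\nu$ on $b$ and $h$, so $\nu_{Q_0}(c_l)\ge\nu_P(f)-l\gamma$. By (2), each term with $l<j$ has value at least
$$\nu_P(f)-l\gamma-(j-l)\gamma_0=\nu_P(f)-j\gamma+(j-l)(\gamma-\gamma_0).$$
Since $\gamma>\gamma_0$, the lemma follows. ∎

**Proposition 8.** *There is a set $J\subseteq\{1,\dots,D-1\}$ of powers of $p$ with the following property. For every $F\in\Psi_{n'}$, all large $Q$, and $0<j<D$,*
$$\nu(a_{Qj}(F))=(D-j)B\ \text{ if } j\in J,\qquad \nu\big(a_{Qj}(F)Q^j\big)>DB\ \text{ if } j\notin J.$$

*Proof.* Fix $F$ and put $F_j=\partial_jF$. Since $\nu_P(F)=D\gamma$, we have $\nu_P(F_i)\ge(D-i)\gamma$. Apply Lemma 7 to $F_i$ with index $j-i$. For $0\le i<j<D$ and all large $Q$, it gives
$$\nu\Big(a_{Q,j-i}(F_i)-\binom ji a_{Q0}(F_j)\Big)\ge(D-j)\gamma+(\gamma-\gamma_0)\ge(D-j)B+\kappa. \tag{4}$$
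For $0<j<D$ we have $\deg F_j<n'$. So by Lemma 4, for all large $Q$,
$$\nu(a_{Q0}(F_j))=\nu_Q(F_j)=\nu(F_j). \tag{5}$$
This also holds trivially if $F_j=0$.

*Step 1: the set $J$.* By Proposition 5(a), $\nu(a_{Qj}(F))\ge(D-j)\nu(Q)$. By (5) and the case $i=0$ of (4), $\nu(F_j)$ satisfies the same bound. Letting $\nu(Q)\to B$ gives
$$\nu(F_j)\ge(D-j)B\qquad(0<j<D). \tag{6}$$
Let $J$ be the set of $j$ for which equality holds.

Use (5) and the case $i=0$ of (4) again. If $j\in J$, they give $\nu(a_{Qj}(F))=(D-j)B$. If $j\notin J$, they give $\nu(a_{Qj}(F))\ge(D-j)B+c$ with $c>0$ independent of $Q$. In that case $\nu(a_{Qj}(F)Q^j)>DB$ as soon as $j(B-\nu(Q))<c$.

*Step 2: $J$ consists of powers of $p$.* Suppose that $j\in J$ is not a power of $p$. Let $i$ be the largest power of $p$ dividing $j$. Then $0<i<j$, and $\binom ji$ is nonzero in $Kv$. (If $p>1$, it is congruent to $j/i$ modulo $p$.) By (4) and (5), $\nu(a_{Q,j-i}(F_i))=(D-j)B$ for all large $Q$. Hence
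$$\nu(F_i)=\nu_Q(F_i)\le(D-j)B+(j-i)\nu(Q)<(D-i)B,$$
contradicting (6).

*Step 3: $J$ does not depend on $F$.* By Step 1, for all large $Q$, the set $J$ consists exactly of the indices $0<j<D$ with $\nu(a_{Qj}(F)Q^j)<DB$. Let $\widetilde F\in\Psi_{n'}$. Then $\deg(F-\widetilde F)<n'$, so Lemmas 4 and 6 give
$$\nu_Q(F-\widetilde F)=\nu(F-\widetilde F)\ge DB$$
for all large $Q$. Hence the terms of value less than $DB$ occur at the same indices in the $Q$-expansions of $F$ and $\widetilde F$. ∎

**End of the proof of (B).** Let $F\in\Psi_{n'}$ and let $Q$ be large. For $S\subseteq\{1,\dots,D-1\}$ put
$$F_{Q,S}=a_{Q0}(F)+\sum_{j\in S}a_{Qj}(F)Q^j+Q^D.$$
By Lemma 6, $F_{Q,S}$ is a limit key polynomial if and only if $\nu(F-F_{Q,S})\ge DB$.

The difference $F-F_{Q,S}$ is the sum of the omitted terms. By Proposition 8, those with $j\notin J$ have value greater than $DB$. Those with $j\in J$ have the values $DB-j(B-\nu(Q))$, which are pairwise distinct and less than $DB$. Therefore
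$$F_{Q,S}\text{ is a limit key polynomial for }\Psi_n\iff J\subseteq S. \tag{7}$$

For $n=n_i$ we have $D=p^{d_i}$. Put $I_i=\{k:p^k\in J\}\subseteq\{0,\dots,d_i-1\}$. Property (iv) holds because $\nu(a_{Qj}(F))$ is finite for $j\in J$. Property (v) and the characterization of $I_i$ follow from (7). The theorem is proved. ∎

## 6. Uniqueness must mean minimality

This section is not needed for the proof. We give examples, one with $i=r$ and one with $i<r$, in which both $\emptyset$ and $\{0\}$ satisfy (iv) and (v).

Let $C=\mathbb C_2$, with $v(2)=1$. This field is complete and algebraically closed, but not spherically complete. A nested sequence of discs with empty intersection defines an immediate extension $C(t)/C$ in which $\{v(t-c):c\in C\}$ is bounded above. After an affine change of $t$, we may assume that $v(t)=0$ and $v(t-c)<1/4$ for all $c\in C$.

Put $y=t^2$ and $K=C(y^2)$. Factoring over $C$ gives $v(y-c)<1/2$ and $v(y^2-c)<1$ for all $c\in C$. For $0\ne\varphi\in C(X)$, the logarithmic derivative $\varphi'/\varphi$ is a sum of terms $\pm1/(X-c)$. Hence
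$$v(\varphi'(y))>v(\varphi(y))-\tfrac12,\qquad v(\varphi'(y^2))>v(\varphi(y^2))-1.$$

We claim that $v(y-b)<1/2$ for every $b=\psi(y^2)\in K$. This is clear unless $v(b)=0$. In that case, take $\varphi(X)=X-\psi(X^2)$. The second inequality, applied to $\psi$, shows that $\varphi'(y)=1-2y\psi'(y^2)$ has value $0$. The first inequality then proves the claim.

Now take $\eta=y$, of degree $2$ over $K$, or $\eta=y+2t$, of degree $4$. In both cases $v(\eta-b)<1/2$ for all $b\in K$, while $\epsilon(x^2-y^2)\ge1$. So $\Psi_1$ is bounded with $B\le1/2$, and $x^2-y^2\in\Psi_2$. The extension is immediate, so by (3) every key degree below $\deg g$ gives a plateau. Thus $d_1=1$, with $r=1$ in the first case and $r>1$ in the second.

For large $Q=x-b$, the coefficient $a_{Q1}(x^2-y^2)=2b$ has value $1>B$. So $I_1=\emptyset$ by Proposition 8.

The set $\{0\}$ also satisfies (iv) and (v) for every $F\in\Psi_2$. The polynomial in (v) is $F$ itself. The coefficient $a_{Q1}(F)=F'(b)$ vanishes for only one $b$, so it is nonzero for all large $Q$.

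The uniqueness argument in [N, §4] applies (iv) to a truncation of $F$ at the same $Q$ that was used to truncate. The threshold for "large $Q$" depends on the polynomial, so that argument does not exclude sets larger than $I_i$. Statement (7) is the exact form of uniqueness. It agrees with the later notion of a minimal limit key polynomial in [NN2].
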